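# Proof by Coupling Is Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

The program logics pRHL and apRHL turn proofs by coupling into formal derivations. Their assertions are plain relations between memories, and their rules pair up the samples of two programs one instruction at a time. It has been open whether reasoning of this kind can establish every valid judgment. We show that it can, given the two ways of moving code that cryptographers use for eager and lazy sampling.

Working relative to first-order arithmetic, we give every valid pRHL judgment a finite derivation in which samples are coupled only by bijections between finite lists and no rule has a probabilistic side-condition. Every valid $(\varepsilon,\delta)$-judgment has a derivation that pays its whole cost at a single coin flip. The programs may diverge, and they may interact with an unknown adversary for any number of rounds. In particular, every true claim of statistical indistinguishability or interactive differential privacy about such programs has a proof by a finite sequence of games, with no loss in the parameters.

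## 1 Introduction

A proof by coupling compares two randomized programs by pairing up their random choices. Once the pairing is fixed, the rest of the argument concerns ordinary relations between memories. Hsu (2017) developed the view that the logics pRHL (Barthe et al., 2009) and apRHL (Barthe et al., 2013) formalize this technique, and left a basic question open (Section 6.2 there). Given an oracle for the assertion logic, can coupling proofs establish every valid judgment?

### 1.1 Obstacles to completeness

The evidence has pointed towards a negative answer. Step-by-step rules cannot match a four-sided die with two coins. They build *causal* couplings, which Kumar and Ramesh (2001) showed are too weak for some rapidly mixing Markov chains. In differential privacy, new examples have repeatedly called for new rules, including pointwise equality, subset couplings, and advanced composition.

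The strongest positive result changes the style of reasoning. The logic eRHL of Avanzini et al. (2025) replaces relations by real-valued assertions and computes expectations at sampling instructions. It proves all valid pRHL judgments and all true privacy claims about almost surely terminating programs. Those theorems do not cover adversaries, which are central to cryptography and interactive privacy, and they leave open the completeness of reasoning with relations.

### 1.2 A complete proof technique

We prove the following result for the rules of Section 2.4.

**Main Theorem.** *Let $c_1,c_2$ be probabilistic while programs, which may diverge and may call an unknown adversary. Every valid judgment*
$$c_1\sim c_2:\Phi\Longrightarrow\Psi\qquad\text{or}\qquad c_1\sim_{(\varepsilon,\delta)}c_2:\Phi\Longrightarrow\Psi$$
*has a finite derivation, relative to the true statements of arithmetic.*

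Hsu's presentation of pRHL accepts semantic equivalence and almost sure termination as side-conditions. These would conceal the difficulty, so we allow neither. In their place we use a few laws of control flow, an axiom that a fair coin eventually lands tails, and two principles for moving code. The approximate logic adds one axiom about a biased coin and one about divergence.

Section 2 presents the logic. Section 3 treats programs without adversaries: a loop can provably forget everything except the joint law of its output and running time, and two equivalent loops can be slowed down until these laws agree. Section 4 adds adversaries, and Section 5 adds approximation. Section 6 gives consequences and discusses related work.

**A note about expressiveness.** As in the theorem of Cook (1978), assertions range over first-order arithmetic. We let program expressions range over the functions definable in the same language. This assumption matters, because our derivations pass through intermediate programs whose expressions need not be computable.

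## 2 A logic for coupling proofs with adversaries

We review liftings (Section 2.1) and then give the language, judgments, and rules (Sections 2.2–2.4). We close with two forms of provable equivalence (Section 2.5).

### 2.1 Mathematical preliminaries

A *sub-distribution* $\mu$ on a countable set has total weight $|\mu|\le1$. We write $\pi_1,\pi_2$ for marginals, and we take $0/0=0$ throughout.

The *lifting* of a relation $R$ relates $\mu_1$ and $\mu_2$ if some *witness* $\lambda$ supported in $R$ has marginals $\mu_1,\mu_2$. Following Sato (2016), the *$(\varepsilon,\delta)$-lifting* relates them if
$$\mu_1(X)\le e^\varepsilon\mu_2(R(X))+\delta\quad\text{for every set }X.$$

All values are natural numbers, which code tuples bijectively and also code lists and rationals. *Definable* means definable in first-order arithmetic. A real-valued function $f$ is definable if the relation $r<f(x)$, for rational $r$, is definable. Equivalently, $f$ is computable from some arithmetical oracle. Such functions are closed under arithmetic operations, and under finite products, countable sums, and suprema of definable families.

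**Lemma 2.1.** *The $(\varepsilon,\delta)$-lifting of $R$ relates $\mu_1,\mu_2$ if and only if some $\lambda\ge0$ supported in $R$ satisfies*
$$\pi_1\lambda\le\mu_1,\qquad\pi_2\lambda\le e^\varepsilon\mu_2,\qquad|\lambda|\ge|\mu_1|-\delta.\tag{1}$$
*If the data depend definably on a parameter, then $\lambda$ can be chosen definably. So can witnesses of exact liftings.*

*Proof.* Given $\lambda$, we have $\mu_1(X)\le\pi_1\lambda(X)+\delta\le e^\varepsilon\mu_2(R(X))+\delta$.

For the converse, adjoin a point $\star$ to both sets. The approximate Strassen theorem (Barthe et al., 2017; Hsu, 2017, Section 5.1) gives sub-distributions $\mu_L,\mu_R$, supported on $R$ and on pairs containing $\star$, such that $\pi_1\mu_L=\mu_1$, $\pi_2\mu_R=\mu_2$, and $\mu_L(Y)\le e^\varepsilon\mu_R(Y)+\delta$ for all $Y$. Then $\lambda=\min(\mu_L,e^\varepsilon\mu_R)$ vanishes on pairs containing $\star$ and satisfies (1).

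For definability, express the requirements as a sequence of non-strict linear inequalities, each in finitely many unknowns $\lambda(a,b)\in[0,1]$. The marginal conditions become bounds on finite partial sums. Given these, the weight condition is equivalent to
$$\sum_{a,b<n}\lambda(a,b)\ge|\mu_1|-\delta-\mu_1([n,\infty))-e^\varepsilon\mu_2([n,\infty))\quad\text{for all }n.$$
Interleave the binary expansions of the unknowns, so that a finite bit string describes a closed box. By compactness, the box contains a solution exactly when every finite subsystem has arbitrarily accurate rational solutions in it. This condition is definable, and hence so is the leftmost infinite string whose prefixes all satisfy it.

Finally, when an exact lifting exists, its witnesses are the solutions of (1) with $\varepsilon=\delta=0$. ∎

### 2.2 The programming language

Memories are finitely supported maps from variables to values. An expression is a definable total function of finitely many variables, and we identify expressions that denote the same function. Commands are
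$$c::=\mathbf{skip}\mid x\leftarrow e\mid x\xleftarrow{R}\mathbf{Unif}(L)\mid x\leftarrow\mathcal A(e)\mid c;c\mid\mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c\mid\mathbf{while}\ e\ \mathbf{do}\ c.$$
Here $x$ may be a tuple of variables. The expression $L$ denotes a non-empty finite list, possibly with repetitions, and sampling picks a uniform position in it. A *call* $x\leftarrow\mathcal A(e)$ sends the query $e$ to the adversary and stores the answer. A command without calls is *closed*.

We write $[n]$ for the list $[0,\dots,n-1]$, and abbreviate
$$\mathbf{Flip}=\mathbf{Unif}([2]),\qquad\mathbf{abort}=\mathbf{while}\ \mathit{true}\ \mathbf{do}\ \mathbf{skip},\qquad\mathbf{assert}\ e=\mathbf{if}\ e\ \mathbf{then}\ \mathbf{skip}\ \mathbf{else}\ \mathbf{abort}.$$
Other distributions, such as the discrete Laplace distribution, can be programmed exactly (Section 3.3).

A *transcript* $t$ is a finite list of query–answer pairs. Let $[\![c]\!](m,t,m')$ be the probability that $c$, started in $m$ and given the answers in $t$, asks exactly the queries in $t$ and halts in $m'$. This is a sum over finite runs, so it is definable. Sequencing corresponds to matrix multiplication with transcripts concatenated, and
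$$[\![\mathbf{while}\ e\ \mathbf{do}\ c]\!]=\sum_{n\ge0}(E[\![c]\!])^n\bar E,\tag{2}$$
where $E,\bar E$ are the diagonal matrices of the tests $e,\neg e$.

### 2.3 Judgments and validity

Assertions are definable relations on finitely many tagged variables $x\langle1\rangle,x\langle2\rangle$. The parameters $\varepsilon\ge0$ and $\delta\in[0,1]$ are definable reals. Expressions, assertions, and parameters may depend on logical variables. Our constructions are uniform in these variables, so we suppress them.

An *adversary* $A$ maps the transcript so far and the current query to an answer. Restricting $[\![c]\!](m,\cdot,\cdot)$ to transcripts consistent with $A$ gives a sub-distribution $[\![c]\!]_Am$ on transcripts and final memories.

**Definition 2.2.** The judgment $c_1\sim c_2:\Phi\Longrightarrow\Psi$ is *valid* if, for all $(m_1,m_2)\in\Phi$ and all $A$, the sub-distributions $[\![c_1]\!]_Am_1$ and $[\![c_2]\!]_Am_2$ are related by the lifting of "the transcripts are equal and the memories satisfy $\Psi$". Validity for $\sim_{(\varepsilon,\delta)}$ uses the $(\varepsilon,\delta)$-lifting.

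For closed commands these are the usual definitions. Randomized adversaries are mixtures of deterministic ones, so allowing them changes nothing. An adversary with oracle access is modeled by a loop that serves its requests until it asks to stop.

Every transcript is consistent with some adversary. Exact validity therefore says that the lifting of $\Psi$ relates $[\![c_1]\!](m_1,t,\cdot)$ and $[\![c_2]\!](m_2,t,\cdot)$ for each $t$ separately.

### 2.4 The proof rules

Write $=_V$ for the assertion that two memories agree on the variables $V$. Write $c\cong c'$ when $c\sim c':{=_V}\Longrightarrow{=_V}$ is derivable, where $V$ consists of the variables of both commands.

The *two-sided* rules are as follows.

- **[Skip]** $\mathbf{skip}\sim\mathbf{skip}:\Phi\Longrightarrow\Phi$.
- **[Sample]** $x_1\xleftarrow{R}\mathbf{Unif}(L_1)\sim x_2\xleftarrow{R}\mathbf{Unif}(L_2):\Phi\Longrightarrow\Psi$, provided $\Phi$ implies that the lists have a common length $n$, that $f$ permutes $[n]$, and that for each $i<n$ the assertion $\Psi$ holds after assigning $L_1[i]$ and $L_2[f(i)]$. The map $f$ may depend definably on both memories.
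- **[Call]** $x_1\leftarrow\mathcal A(e_1)\sim x_2\leftarrow\mathcal A(e_2):e_1\langle1\rangle=e_2\langle2\rangle\wedge\forall r.\,\Psi\{r,r/x_1\langle1\rangle,x_2\langle2\rangle\}\Longrightarrow\Psi$.
- **[Seq]** From $c_1\sim c_2:\Phi\Longrightarrow\Theta$ and $c_1'\sim c_2':\Theta\Longrightarrow\Psi$, infer $c_1;c_1'\sim c_2;c_2':\Phi\Longrightarrow\Psi$.
- **[While]** If $\Phi$ implies that the guards agree, then from $c_1\sim c_2:\Phi\wedge e_1\langle1\rangle\Longrightarrow\Phi$ infer $\mathbf{while}\ e_1\ \mathbf{do}\ c_1\sim\mathbf{while}\ e_2\ \mathbf{do}\ c_2:\Phi\Longrightarrow\Phi\wedge\neg e_1\langle1\rangle$.

Next come the *one-sided* rules.

- **[Assn-L]** $x\leftarrow e\sim\mathbf{skip}:\Psi\{e\langle1\rangle/x\langle1\rangle\}\Longrightarrow\Psi$.
- **[Sample-L]** $x\xleftarrow{R}\mathbf{Unif}(L)\sim\mathbf{skip}:\forall a\in L\langle1\rangle.\,\Psi\{a/x\langle1\rangle\}\Longrightarrow\Psi$.
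- **[Cond-L]** From $c\sim d:\Phi\wedge e\langle1\rangle\Longrightarrow\Psi$ and $c'\sim d:\Phi\wedge\neg e\langle1\rangle\Longrightarrow\Psi$, infer $\mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c'\sim d:\Phi\Longrightarrow\Psi$.
- **[While-L]** From $c\sim\mathbf{skip}:\Phi\wedge e\langle1\rangle\wedge v\langle1\rangle=K\Longrightarrow\Phi\wedge v\langle1\rangle<K$, with $K$ a fresh logical variable, infer $\mathbf{while}\ e\ \mathbf{do}\ c\sim\mathbf{skip}:\Phi\Longrightarrow\Phi\wedge\neg e\langle1\rangle$.
- **[Geom]** $(\mathbf{while}\ b\ \mathbf{do}\ b\xleftarrow{R}\mathbf{Flip})\sim\mathbf{skip}:\top\Longrightarrow\neg b\langle1\rangle$.

The *structural* rules apply to commands of any shape.

- **[Conseq]** strengthens the pre-condition and weakens the post-condition.
- **[False]** proves any judgment with pre-condition $\bot$.
- **[Frame]** adds to both conditions an assertion whose variables are not written.
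- **[Sym]** exchanges the two sides.
- **[Trans]** chains $c_1\sim c_2$ and $c_2\sim c_3$, composing the pre-conditions and composing the post-conditions as relations.
- **[Equiv]** rewrites sub-commands using associativity of sequencing, the unit laws for $\mathbf{skip}$, and the following laws.

$$\begin{aligned}
\mathbf{while}\ e\ \mathbf{do}\ c&\equiv\mathbf{if}\ e\ \mathbf{then}\ (c;\mathbf{while}\ e\ \mathbf{do}\ c)&&\text{(Unroll)}\\
\mathbf{while}\ e\ \mathbf{do}\ c&\equiv(\mathbf{while}\ e\wedge e'\ \mathbf{do}\ c);\mathbf{while}\ e\ \mathbf{do}\ c&&\text{(Split)}\\
\mathbf{while}\ e\ \mathbf{do}\ c&\equiv\mathbf{while}\ e\ \mathbf{do}\ (c;\mathbf{while}\ e\wedge e'\ \mathbf{do}\ c)&&\text{(Nest)}\\
c;\mathbf{abort}&\equiv\mathbf{abort}&&\text{(Abort)}
\end{aligned}$$

An omitted else-branch is $\mathbf{skip}$. The right-sided rules and the two-sided rules for assignments and conditionals are derivable.

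Two *code motion* principles complete the exact logic. They come from the treatment of eager and lazy sampling by Barthe et al. (2010).

- **[Swap]** Rewrite $c;c'$ to $c';c$, provided one of the commands is closed and neither writes a variable occurring in the other.
- **[Eager]** If $S$ is closed and writes no variable of $e$, then from $S;c_1\cong c_2;S$ infer
$$S;(\mathbf{while}\ e\ \mathbf{do}\ c_1)\cong(\mathbf{while}\ e\ \mathbf{do}\ c_2);S.$$

The *approximate* logic imports exact judgments at cost $(0,0)$. It has [Conseq] and [Frame], a rule [Seq] that adds costs, and a rule [Trans] with cost $(\varepsilon+\varepsilon',\delta+e^\varepsilon\delta')$. It also has two axioms, where $\mathbf{Bern}(p)$ is the sampler of Section 3.3 that returns true with probability $p$.

- **[Coin]** $b\xleftarrow{R}\mathbf{Bern}(1-\delta)\sim_{(\varepsilon,\delta)}b\xleftarrow{R}\mathbf{Bern}(e^{-\varepsilon}(1-\delta)):\top\Longrightarrow b\langle1\rangle\wedge b\langle2\rangle$.
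- **[Assert]** $\mathbf{assert}\ e\sim_{(0,0)}\mathbf{skip}:\top\Longrightarrow e\langle1\rangle$.

The first axiom is the optimal subset coupling followed by the up-to-bad coupling (Hsu, 2017, Sections 5.2–5.3), specialized to one bit.

**Theorem 2.3 (Soundness).** *Every derivable judgment is valid.*

The proof is in Appendix A.

### 2.5 Provable equivalence

The two-sided rules make $\cong$ reflexive and compatible with every program construct. In its definition, [Frame] lets us enlarge $V$, and [Trans] with a reflexive judgment lets us shrink it back. So $\cong$ is a congruence, and by [Trans] congruent commands can replace each other in any judgment.

Intermediate programs will use auxiliary variables. For a fixed non-empty tuple $V$, write $c\simeq c'$ if $c\sim c'$ is derivable with post-condition $=_V$ and the following pre-condition: the memories agree on $V$, and each command's other variables are $0$ in its own memory.

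Since [Trans] lets us choose the middle memory, $\simeq$ is an equivalence relation that contains $\cong$ and survives shrinking $V$. It coincides with $\cong$ on commands whose variables lie in $V$. We say that a judgment holds *by lockstep* if it follows from the two-sided rules with identity bijections, together with one-sided rules for bookkeeping.

## 3 Completeness for closed programs

We begin with loop-free programs (Section 3.1) and reduce the general case to a single loop (Section 3.2). We then remove the state of the loop (Section 3.3) and adjust its running time (Section 3.4). This proves all valid equivalences, from which all liftings follow (Section 3.5).

### 3.1 Loop-free programs

To match a die with two coins, draw all three and add the results. Whichever sample is drawn last acts as a one-time pad, and [Swap] lets us choose the order.

**Lemma 3.1.** *Every closed loop-free command with variables in $V$ is congruent to a command $V\xleftarrow{R}\mathbf{Unif}(L)$. Closed loop-free commands with equal semantics are congruent.*

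*Proof.* Let $m,n$ be positive expressions over $V$, and let $i,j,k$ be fresh. Put
$$P=\big(i\xleftarrow{R}\mathbf{Unif}([m]);\ j\xleftarrow{R}\mathbf{Unif}([n])\big),\qquad Q=\big(k\xleftarrow{R}\mathbf{Unif}([m]\times[n])\big).$$
With addition in $\mathbb Z_m\times\mathbb Z_n$, we derive
$$\begin{aligned}
P\sim Q;P&:\ {=_V}\Longrightarrow{=_V}\wedge(i,j)\langle1\rangle=(k+(i,j))\langle2\rangle,\\
P;Q\sim Q&:\ {=_V}\Longrightarrow{=_V}\wedge(k+(i,j))\langle1\rangle=k\langle2\rangle.
\end{aligned}$$
In each judgment, one-sided rules handle the extra initial samples and [Sample] with cyclic shifts handles the rest. Now [Swap] and [Trans] relate $P$ to $Q$ with $(i,j)\langle1\rangle=k\langle2\rangle$. Hence, for any expression $H$,
$$P;\ x\leftarrow H(i,j)\ \simeq\ x\xleftarrow{R}\mathbf{Unif}\big((H(i,j))_{i<m,\,j<n}\big).\tag{3}$$

Suppose that lists $L,L'$ of lengths $m,n$ give the same distribution in every memory. Apply (3) with $H=L[i]$ and with $H=L'[j]$. By lockstep, the left sides are equivalent to sampling from $L$ and from $L'$. The two lists on the right are permutations of each other, so [Sample] relates them. Thus
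$$x\xleftarrow{R}\mathbf{Unif}(L)\ \cong\ x\xleftarrow{R}\mathbf{Unif}(L').\tag{4}$$

We prove the first claim by induction on the command. Atomic commands are immediate, and a conditional becomes a conditional list expression. A sequence of two draws, from $L(V)$ and then from $L'(V)$, is equivalent by lockstep to
$$i\xleftarrow{R}\mathbf{Unif}([m]);\ V\xleftarrow{R}\mathbf{Unif}(L'(L[i])),$$
where $m$ is the length of $L$ and indices are read modulo $m$. By (4) we may repeat each list $L'(L[i])$ until all $m$ of them have a common length $n$. Then (3) merges the two draws.

The second claim follows from the first and (4). ∎

### 3.2 Reducing to one loop

We next check that the familiar program counter construction (see Harel, 1980) can be justified by our rules. This step allows calls.

**Lemma 3.2.** *Let $c$ have variables in $V$, and let $p$ be fresh. Then*
$$c\simeq\big(p\leftarrow1;\ \mathbf{while}\ p\in\Lambda\ \mathbf{do}\ B\big),$$
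*where $\Lambda$ is finite and $B$ is a case distinction on $p$. Each branch of $B$ runs one atomic command or evaluates one guard of $c$, and then updates $p$.*

*Proof.* Give distinct positive labels to the atomic commands and guards of $c$. A sub-command $d$ has a set of labels $\Lambda_d$, an entry label $\mathit{in}_d\in\Lambda_d$, and a label $\mathit{out}_d\notin\Lambda_d$ at which control continues afterwards. Take $\mathit{in}_c=1$ and $\mathit{out}_c=0$. Let $B$ perform one step from label $p$, and put $W_d=\mathbf{while}\ p\in\Lambda_d\ \mathbf{do}\ B$. We derive
$$d\sim W_d:\ {=_V}\wedge p\langle2\rangle=\mathit{in}_d\Longrightarrow{=_V}\wedge p\langle2\rangle=\mathit{out}_d$$
by induction on $d$.

When the pre-condition decides the guard of a loop, (Unroll), the one-sided conditional rule, and [False] let us peel off an iteration or discard the loop. Also, (Split) gives $W_d\equiv W_{d'};W_d$ for every sub-command $d'$ of $d$.

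If $d$ is atomic, peel off one iteration and discard the loop. If $d=d_1;d_2$, rewrite $W_d$ to $W_{d_1};W_{d_2};W_d$, apply the induction hypothesis twice, and discard the last loop. If $d$ is a conditional, peel off the test, apply [Cond-L], and use $W_d\equiv W_{d'};W_d$ for the selected branch $d'$.

Finally, let $d=\mathbf{while}\ e\ \mathbf{do}\ d'$ and $N=B;W_{d'}$. By (Nest) and (Split),
$$W_d\equiv(\mathbf{while}\ p=\mathit{in}_d\wedge e\ \mathbf{do}\ N);\ (\mathbf{while}\ p\in\Lambda_d\ \mathbf{do}\ N).$$
The rule [While] relates $d$ to the first loop, using the induction hypothesis and the invariant ${=_V}\wedge p\langle2\rangle=\mathit{in}_d$. The second loop starts with $e$ false. Its first step sets $p$ to $\mathit{out}_d$, after which both remaining loops can be discarded. ∎

### 3.3 Forgetting the state

**Definition 3.3.** A *machine* is a command of the following form, with $s\notin V$:
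$$s\leftarrow\mathit{init}(V);\quad\big(\mathbf{while}\ \mathit{run}(s)\ \mathbf{do}\ s\xleftarrow{R}\mathbf{Unif}(L(s))\big);\quad V\leftarrow\mathit{res}(s).$$
Its *timed law* $F_k(z,a)$ is the probability, on input $V=z$, of leaving the loop within $k$ iterations with result $a$.

By Lemmas 3.1 and 3.2, every closed command is equivalent under $\simeq$ to a machine, whose state $s$ packs its variables and the program counter.

Call a definable family $F$ a *schedule* if $F_0=0$, the family is non-decreasing in $k$, and each $F_k(z,\cdot)$ is rational, finitely supported, and of weight less than $1$. For a schedule $F$, define
$$\mathrm{Stage}(F)=\big((z,k,o)\leftarrow(V,0,\bot);\quad(\mathbf{while}\ o=\bot\ \mathbf{do}\ Q);\quad V\leftarrow o\big).$$
Here $\bot$ is a marker distinct from all results. The loop-free command $Q$ does nothing if $o\ne\bot$. Otherwise it sets $o$ to $a$ with probability
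$$\frac{F_{k+1}(z,a)-F_k(z,a)}{1-|F_k(z,\cdot)|},$$
leaves $o=\bot$ with the remaining probability, and increments $k$. By telescoping, this program returns $a$ within $k$ iterations with probability $F_k(z,a)$.

**Lemma 3.4.** *If the timed law $F$ of a machine $M$ is a schedule, then $M\simeq\mathrm{Stage}(F)$.*

*Proof.* Let $\eta_{z,k}$ be the law of $s$ after $k$ iterations on input $z$, conditioned on the loop still running. It is well defined because $F$ is a schedule, and it is rational and finitely supported.

We use two loop-free commands. The command $S$ draws $s$ from $\eta_{z,k}$ if $o=\bot$, and otherwise sets $s$ to $0$. The command $T$ does nothing if $o\ne\bot$. Otherwise it performs one step of $M$ and increments $k$; if $\mathit{run}(s)$ is now false, it also sets $(o,s)$ to $(\mathit{res}(s),0)$.

Since $\eta_{z,0}$ is the point mass at $\mathit{init}(z)$, lockstep gives
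$$M\simeq\big((z,k,o)\leftarrow(V,0,\bot);\ S;\ (\mathbf{while}\ o=\bot\ \mathbf{do}\ T);\ V\leftarrow o\big).$$

The commands $S;T$ and $Q;S$ have equal semantics. If $o\ne\bot$, both just set $s$ to $0$. If $o=\bot$, both increment $k$ and sample the outcome of iteration $k+1$ of $M$, conditioned on that iteration taking place. The second does so by first deciding whether $M$ halts and with which result.

Lemma 3.1 now gives $S;T\cong Q;S$. The rule [Eager] moves $S$ behind the loop and replaces $T$ by $Q$. There $S$ writes only the unused variable $s$, so the one-sided rules remove it. ∎

The same programs let us sample from any definable sub-distribution $\kappa$ depending on the memory. Take the schedule
$$F_k(a)=(1-2^{-k})\,2^{-k}\lfloor2^k\kappa(a)\rfloor\ \text{ for }a<k,\qquad F_k(a)=0\ \text{ for }a\ge k,$$
which increases to $\kappa$. We write $x\xleftarrow{R}\kappa$ for the resulting closed command. It keeps its working data packed inside $x$, so it mentions only $x$ and the variables on which $\kappa$ depends. It diverges with probability $1-|\kappa|$.

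### 3.4 Matching the running times

Equivalent programs may have very different timed laws. We slow both down to their pointwise minimum. A preliminary geometric wait ensures that each delay can be drawn from a finite list.

**Theorem 3.5.** *If $c,c'$ are closed and $[\![c]\!]=[\![c']\!]$, then $c\cong c'$.*

*Proof.* Let $V$ contain their variables, and let $\mu(z,a)$ be their common semantics. For fresh $b$, the rules [Geom] and [Frame] give
$$c\simeq\big(c;\ b\leftarrow\mathit{true};\ \mathbf{while}\ b\ \mathbf{do}\ b\xleftarrow{R}\mathbf{Flip}\big).$$
Convert the right side to a machine $M$ with timed law $F$. In the same way obtain $M'$ and $F'$ from $c'$.

Both $F_k$ and $F'_k$ increase to $\mu$. The final wait can be arbitrarily long, so both stay strictly below $\mu(z,a)$ whenever $\mu(z,a)>0$. It follows that $F$, $F'$, and $G=\min(F,F')$ are schedules. It also follows that for all $z,a,k$ there is $j$ with $G_j(z,a)\ge F_k(z,a)$.

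Fix $z,a$ and omit them from the notation. The intervals $I_k=[F_{k-1},F_k)$ partition $[0,\mu)$, and so do the intervals $J_j=[G_{j-1},G_j)$. By the last observation, each $I_k$ meets only finitely many $J_j$. Since $G\le F$, it meets $J_j$ only if $j\ge k$.

Define a machine $M^+$ with three phases.

1. Run $M$, remembering the input $z$ and counting the iterations $k$. Let $a$ be the result.
2. In one further iteration, set $d=j-k$ with probability $|I_k\cap J_j|/|I_k|$. If $I_k$ is empty, set $d=0$.
3. Count $d$ down to zero, one unit per iteration, and return $a$.

The draw in the second phase is rational and finitely supported, so $M^+$ is indeed a machine. It returns $a$ after exactly $j+1$ iterations with probability $\sum_k|I_k\cap J_j|=|J_j|$. Its timed law is therefore $G$ delayed by one step, which is a schedule $G^+$.

To derive $M\simeq M^+$, use (Split) to separate the first phase, which matches the loop of $M$ by lockstep. The right-sided version of [While-L] relates the remaining loop to $\mathbf{skip}$. Its variant is one more than the largest possible value of $d$ before the draw, and $d$ afterwards.

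Lemma 3.4 gives $c\simeq M\simeq M^+\simeq\mathrm{Stage}(G^+)$. By symmetry $c'\simeq\mathrm{Stage}(G^+)$, and so $c\cong c'$. ∎

*Remark.* If $c$ and $c'$ use only computable expressions, then so does every intermediate program in this proof.

### 3.5 From equivalences to liftings

To prove a general judgment, we write a product program that samples its witness. We state the reduction so that it can be reused for adversaries.

**Proposition 3.6.** *Let $\mathcal C$ be the class of closed commands or the class of all commands. Suppose that commands in $\mathcal C$ with equal semantics are congruent. Then every valid exact judgment between commands in $\mathcal C$ is derivable.*

*Proof.* We first extend the hypothesis. Let $d,d'\in\mathcal C$, let $g,e,e'$ be expressions, and let $W$ contain all their variables. Suppose that, from every memory satisfying $g$, the joint weights of the transcript and $e$ after $d$ equal those of the transcript and $e'$ after $d'$. Then
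$$\mathbf{if}\ g\ \mathbf{then}\ (d;W\leftarrow e)\ \cong\ \mathbf{if}\ g\ \mathbf{then}\ (d';W\leftarrow e').$$
Relating $d$ and $d'$ to these commands by lockstep and applying [Trans], we obtain
$$d\sim d':\ {=_W}\wedge g\langle1\rangle\Longrightarrow e\langle1\rangle=e'\langle2\rangle.\tag{5}$$

Now let $c_1\sim c_2:\Phi\Longrightarrow\Psi$ be valid, with all its variables in $V$. For $y=(y_1,y_2)\in\Phi$ and each transcript $t$, Lemma 2.1 gives a definable witness $\lambda_{y,t}$. Let $\widehat c_2$ be the command that runs $V\leftarrow y_2;c_2$ and logs the transcript in a fresh variable $t$. With $x,y$ fresh, put
$$J=\Big(\widehat c_2;\quad x\xleftarrow{R}\frac{\lambda_{y,t}(\cdot,V)}{[\![c_2]\!](y_2,t,V)};\quad\mathbf{assert}\ \Psi(x,V)\Big).$$

When $y\in\Phi$, the outcome $(t,x,V)$ has weight $\lambda_{y,t}(x,V)$. Take $g=\Phi(y)$, and let $W$ contain all the variables involved. We can derive three judgments:
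$$\begin{aligned}
(V\leftarrow y_1;c_1)\sim J&:\ {=_W}\wedge g\langle1\rangle\Longrightarrow V\langle1\rangle=x\langle2\rangle,\\
J\sim J&:\ {=_W}\Longrightarrow{=_W}\wedge\Psi(x,V)\langle1\rangle,\\
J\sim(V\leftarrow y_2;c_2)&:\ {=_W}\wedge g\langle1\rangle\Longrightarrow V\langle1\rangle=V\langle2\rangle.
\end{aligned}$$
The first and third are instances of (5). The second holds by lockstep, since [While] relates $\mathbf{abort}$ to itself with post-condition $\bot$.

Chain these judgments by [Trans], relating each $c_i$ to $V\leftarrow y_i;c_i$ by lockstep. The composed pre-condition follows from $\Phi$, by storing the two inputs in $y$. The composed post-condition implies $\Psi$. ∎

**Corollary 3.7.** *Every valid exact judgment between closed commands is derivable.*

## 4 Completeness with adversaries

The rule [Call] keeps two programs synchronized, but equivalent programs may make the same hidden choice in different rounds. We postpone every choice until it becomes visible (Section 4.1). We then account for queries made by runs that never halt (Section 4.2).

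### 4.1 Lazy programs

**Definition 4.1.** An *action* is either $\mathsf{ask}(q)$ or $\mathsf{ret}(a)$. A *behavior* is a definable non-negative function $\rho(t,o)$ of a transcript and an action such that
$$\sum_o\rho(t,o)\le\rho(t),\quad\text{where }\rho([\,])=1\text{ and }\rho(t\cdot(q,r))=\rho(t,\mathsf{ask}(q)).\tag{6}$$
Behaviors also depend on an input $z$, which we omit from the notation.

Start a command with $V=z$ and its other variables $0$. Its behavior $\rho(t,o)$ is the probability that, given the answers in $t$, it asks the queries in $t$ and then performs $o$. The action $\mathsf{ret}(a)$ means halting with $V=a$.

Conversely, every behavior $\rho$ is the behavior of the program
$$\begin{aligned}
\mathrm{Lazy}(\rho)={}&(z,t)\leftarrow(V,[\,]);\quad o\xleftarrow{R}\rho(t,\cdot);\\
&\big(\mathbf{while}\ o\text{ is an }\mathsf{ask}\ \mathbf{do}\ (r\leftarrow\mathcal A(\mathit{arg}(o));\ Q)\big);\quad V\leftarrow\mathit{arg}(o).
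\end{aligned}$$
Here $\mathit{arg}(o)$ is the argument of the action. The command $Q$ does nothing unless $o$ is an $\mathsf{ask}$, in which case it runs
$$t\leftarrow t\cdot(\mathit{arg}(o),r);\quad o\xleftarrow{R}\rho(t,\cdot)/\rho(t).$$

**Lemma 4.2.** *If $c$ has behavior $\rho$, then $c\simeq\mathrm{Lazy}(\rho)$.*

*Proof.* We first isolate the calls. By lockstep, replace each $x\leftarrow\mathcal A(e)$ with $u\leftarrow e;\ u\leftarrow\mathcal A(u);\ x\leftarrow u$, where $u$ is fresh. Apply Lemma 3.2, and let $\Lambda'\subseteq\Lambda$ be the labels of calls.

Put $I=\mathbf{while}\ p\in\Lambda\setminus\Lambda'\ \mathbf{do}\ B$. The laws (Split) and (Nest) rewrite the main loop to $I;\ \mathbf{while}\ p\in\Lambda\ \mathbf{do}\ (B;I)$. No call is executed inside $I$, while the outer occurrence of $B$ always executes one. Deleting the unreachable branches by lockstep gives
$$c\simeq\big(C_0;\ \mathbf{while}\ p\in\Lambda'\ \mathbf{do}\ (u\leftarrow\mathcal A(u);\ C)\big)$$
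with $C_0$ and $C$ closed. We may assume that $C_0$ begins by zeroing the variables of this program outside $V$. These transformations preserve the sequence of draws and calls, so the behavior is still $\rho$.

Let $s$ be the tuple of all variables of this program. Let $\mathit{act}(s)$ be $\mathsf{ask}(u)$ if $p\in\Lambda'$, and $\mathsf{ret}(V)$ otherwise. With $z,t,o,r$ fresh, lockstep gives the equivalent program
$$\begin{aligned}
&(z,t)\leftarrow(V,[\,]);\quad C_0;\quad o\leftarrow\mathit{act}(s);\\
&\big(\mathbf{while}\ o\text{ is an }\mathsf{ask}\ \mathbf{do}\ (r\leftarrow\mathcal A(\mathit{arg}(o));\ T)\big);\quad V\leftarrow\mathit{arg}(o).
\end{aligned}\tag{7}$$
The command $T$ does nothing unless $o$ is an $\mathsf{ask}$, in which case it runs
$$t\leftarrow t\cdot(\mathit{arg}(o),r);\quad u\leftarrow r;\quad C;\quad o\leftarrow\mathit{act}(s).$$

Let $w(t,o,s)$ be the probability of reaching the loop test of (7) with these values, given the answers in $t$. Then $\sum_sw(t,o,s)=\rho(t,o)$. Define the resampling command
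$$S=\big(s\xleftarrow{R}w(t,o,\cdot)/\rho(t,o)\big).$$
By Theorem 3.5, the first line of (7) is congruent to $(z,t)\leftarrow(V,[\,]);\ o\xleftarrow{R}\rho(t,\cdot);\ S$.

The same theorem gives $S;T\cong Q;S$. Indeed, if $o$ is not an $\mathsf{ask}$, both commands act as $S$. If $o=\mathsf{ask}(q)$, put $t'=t\cdot(q,r)$. Then both reach $(t',o',s')$ with probability $w(t',o',s')/\rho(t,o)$, and both diverge if $\rho(t,o)=0$.

The command $S$ writes only $s$ and does not mention $r$, so [Swap] yields
$$S;\ r\leftarrow\mathcal A(\mathit{arg}(o));\ T\ \cong\ r\leftarrow\mathcal A(\mathit{arg}(o));\ Q;\ S.$$
Now [Eager] turns (7) into $\mathrm{Lazy}(\rho)$ with an extra $S$ after the loop.

To remove it, compare this program with $\mathrm{Lazy}(\rho)$ using [While] and [Call]. The invariant states that $z,t,o$ agree and $\rho(t,o)>0$. Each draw of $o$ establishes the invariant, and under the invariant $S$ terminates almost surely and preserves $o$. The required judgments about closed commands are therefore valid, and Corollary 3.7 derives them. ∎

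### 4.2 Removing runs that never halt

**Theorem 4.3 (Completeness of pRHL).** *Every valid exact judgment is derivable.*

*Proof.* By Proposition 3.6, it suffices to prove $c\cong c'$ when $[\![c]\!]=[\![c']\!]$. Let $V$ contain their variables, and let $\rho,\rho'$ be their behaviors. These agree on all $\mathsf{ret}$ actions, although they may differ on $\mathsf{ask}$ actions.

The minimum $\rho_0=\min(\rho,\rho')$ satisfies (6), so it is a behavior with the same $\mathsf{ret}$ weights. By Lemma 4.2 and symmetry, it is enough to show $\mathrm{Lazy}(\rho)\simeq\mathrm{Lazy}(\rho_0)$.

Put $\gamma=\rho-\rho_0$ and $n(t)=\rho(t)-\sum_o\rho_0(t,o)$. By (6), $\gamma(t,\cdot)/n(t)$ is a sub-distribution, and it is supported on $\mathsf{ask}$ actions. Let
$$H=\mathbf{while}\ \mathit{true}\ \mathbf{do}\ \big(o\xleftarrow{R}\gamma(t,\cdot)/n(t);\ r\leftarrow\mathcal A(\mathit{arg}(o));\ t\leftarrow t\cdot(\mathit{arg}(o),r)\big).$$
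Modify $\mathrm{Lazy}(\rho_0)$ so that each draw of $o$ returns $\bot$ with its missing probability, which ends the loop. Replace its last assignment by
$$\mathbf{if}\ o=\bot\ \mathbf{then}\ (H;\mathbf{abort})\ \mathbf{else}\ V\leftarrow\mathit{arg}(o),$$
and call the resulting program $D$.

We compute the behavior of $D$ by induction on $t$. The weight arriving at $t$ before $H$ has been entered is $\rho_0(t)$, and the weight arriving inside $H$ is $\rho(t)-\rho_0(t)$. Of the former, $\rho_0(t,o)$ performs action $o$ and the rest enters $H$. So a total weight $n(t)$ reaches the draw in $H$, of which $\gamma(t,o)$ performs $o$. Thus $D$ has behavior $\rho_0+\gamma=\rho$.

The law (Abort) deletes $H$ from $D$, leaving a program with behavior $\rho_0$. Two uses of Lemma 4.2 now give $\mathrm{Lazy}(\rho)\simeq D\simeq\mathrm{Lazy}(\rho_0)$. ∎

## 5 Completeness for approximate couplings

In a valid approximate judgment, the mass that cannot be matched may be spread over infinitely many transcripts, and the adversary influences which of them occur. We first charge all of this mass to one initial coin (Section 5.1), and then assemble the derivation (Section 5.2).

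### 5.1 Isolating the bad event

The next lemma adapts the decomposition of interactive mechanisms by Lyu (2022) to unbounded interaction and divergence.

**Lemma 5.1.** *Let $\rho$ be a behavior and let $\beta$ be definable, with $0\le\beta(t,a)\le\rho(t,\mathsf{ret}(a))$. Suppose that, for every adversary, the total weight of $\beta$ on consistent transcripts is at most $\delta$. Then there are behaviors $\rho_{\rm good},\rho_{\rm bad}$ with*
$$\rho=(1-\delta)\rho_{\rm good}+\delta\rho_{\rm bad}\qquad\text{and}\qquad\delta\rho_{\rm bad}(t,\mathsf{ret}(a))\ge\beta(t,a).$$

*Proof.* Let $v(t)$ be the supremum of the weight of $\beta$ over finite sets of transcripts that have $t$ as a prefix and are consistent with a single adversary. This function is definable, and $v([\,])\le\delta$. Induction on the depth of the finite set, using (6), gives $v(t)\le\rho(t)$. Put
$$\ell(t,\mathsf{ret}(a))=\beta(t,a),\qquad\ell(t,\mathsf{ask}(q))=\sup_rv(t\cdot(q,r)).$$
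Then $\ell(t,o)\le\rho(t,o)$. Also $\sum_o\ell(t,o)=v(t)$, because an adversary can choose its continuation separately for each query.

We construct $\sigma$ by recursion on $t$, starting from $\sigma([\,])=\delta$ and maintaining $v(t)\le\sigma(t)\le\rho(t)$. Define
$$\theta=\frac{\sigma(t)-v(t)}{\rho(t)-v(t)}\in[0,1],\qquad\sigma(t,o)=(1-\theta)\,\ell(t,o)+\theta\,\rho(t,o),$$
and set $\sigma(t\cdot(q,r))=\sigma(t,\mathsf{ask}(q))$. Since $\ell(t,o)\le\sigma(t,o)\le\rho(t,o)$, the invariant is maintained. Moreover,
$$\begin{aligned}
\sum_o\sigma(t,o)&\le(1-\theta)v(t)+\theta\rho(t)=\sigma(t),\\
\sum_o(\rho-\sigma)(t,o)&\le(1-\theta)(\rho(t)-v(t))=\rho(t)-\sigma(t).
\end{aligned}$$

Each value of $\sigma$ is computed from $v,\ell,\rho,\delta$ by finitely many field operations and zero tests. A single arithmetical oracle suffices for all of these, so $\sigma$ is definable. Take $\rho_{\rm bad}(t,o)=\sigma(t,o)/\delta$ and $\rho_{\rm good}(t,o)=(\rho-\sigma)(t,o)/(1-\delta)$. If a denominator vanishes, the displayed inequalities force its numerator to vanish too. ∎

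### 5.2 Paying once

**Theorem 5.2 (Completeness of apRHL).** *Every valid judgment $c_1\sim_{(\varepsilon,\delta)}c_2:\Phi\Longrightarrow\Psi$ has a derivation that uses [Coin] once and [Assert] once.*

*Proof.* Let $V$ contain the variables of the judgment. Fix $y=(y_1,y_2)\in\Phi$; every construction below is definable in $y$. Write $W_i(t,a)=[\![c_i]\!](y_i,t,a)$ and
$$\delta_t=\sup_{X\text{ finite}}\big(W_1(t,X)-e^\varepsilon W_2(t,\Psi(X))\big).$$
By monotone convergence, allowing infinite $X$ gives the same supremum. Applying validity to finite unions of sets $\{t\}\times X_t$ shows that $\sum_t\delta_t\le\delta$, where the sum ranges over the transcripts consistent with any one adversary.

Lemma 2.1 gives $\lambda_t$ supported in $\Psi$ with
$$\pi_1\lambda_t\le W_1(t,\cdot),\qquad\pi_2\lambda_t\le e^\varepsilon W_2(t,\cdot),\qquad|\lambda_t|\ge|W_1(t,\cdot)|-\delta_t.$$
Apply Lemma 5.1 to the behavior of $c_1$ and to $\beta(t,\cdot)=W_1(t,\cdot)-\pi_1\lambda_t$. Then
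$$U(t,a):=(1-\delta)\rho_{\rm good}(t,\mathsf{ret}(a))\le\pi_1\lambda_t(a).$$
Rescale the witness to
$$\lambda'_t(a,a')=e^{-\varepsilon}\lambda_t(a,a')\,\frac{U(t,a)}{\pi_1\lambda_t(a)},$$
so that $\pi_1\lambda'_t=e^{-\varepsilon}U(t,\cdot)$ and $\pi_2\lambda'_t\le W_2(t,\cdot)$.

Let $\mathrm{Good}$ and $\mathrm{Bad}$ be the lazy programs for the two behaviors, reading their input from $y$ and writing their result to a fresh variable $x$. For $y\notin\Phi$, take the behaviors and witnesses to be zero. Define
$$\begin{aligned}
G_1&=b\xleftarrow{R}\mathbf{Bern}(1-\delta);\ \ \mathbf{if}\ b\ \mathbf{then}\ \mathrm{Good}\ \mathbf{else}\ \mathrm{Bad},\\
G_2&=b\xleftarrow{R}\mathbf{Bern}(e^{-\varepsilon}(1-\delta));\ \ \mathbf{if}\ b\ \mathbf{then}\ \mathrm{Good}\ \mathbf{else}\ \mathbf{abort},\\
J&=\widehat c_2;\ \ (x,\mathit{ok})\xleftarrow{R}\kappa.
\end{aligned}$$
Here $\widehat c_2$ is the logged program from Proposition 3.6. The distribution $\kappa$ gives probability $\lambda'_t(a,V)/W_2(t,V)$ to $(a,\mathit{true})$, and the remaining probability to $(0,\mathit{false})$.

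We derive four judgments, leaving implicit the pre-condition that the intermediate programs start with $y\in\Phi$:
$$\begin{aligned}
c_1&\sim G_1&&:\ V\langle1\rangle=y_1\langle2\rangle\Longrightarrow V\langle1\rangle=x\langle2\rangle,\\
G_1&\sim_{(\varepsilon,\delta)}G_2&&:\ {=_y}\Longrightarrow{=_x},\\
G_2&\sim(J;\mathbf{assert}\ \mathit{ok})&&:\ {=_y}\Longrightarrow{=_x},\\
(J;\mathbf{assert}\ \mathit{ok})&\sim_{(0,0)}c_2&&:\ y_2\langle1\rangle=V\langle2\rangle\Longrightarrow\Psi(x\langle1\rangle,V\langle2\rangle).
\end{aligned}$$

In the first, both sides give weight $W_1(t,a)$ to transcript $t$ and result $a$. In the third, both give weight $e^{-\varepsilon}U(t,a)$. These judgments are valid and exact, so Theorem 4.3 derives them.

For the second, apply [Coin] and [Frame] to the draws of $b$. When $b$ is true on both sides, the remaining commands are related exactly. Conclude by [Seq].

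For the fourth, $\kappa$ has weight $1$ and $\lambda'_t$ is supported in $\Psi$. So Theorem 4.3 relates $J$ to $c_2$ with post-condition $\mathit{ok}\langle1\rangle\to\Psi(x\langle1\rangle,V\langle2\rangle)$. Conclude by [Assert], [Frame], and [Seq].

Finally, [Trans] chains the four judgments at total cost $(\varepsilon,\delta)$, and [Conseq] gives the pre-condition $\Phi$ and the post-condition $\Psi$. ∎

Theorems 4.3 and 5.2 together prove the Main Theorem.

## 6 Discussion

We record some consequences, show that code motion is necessary, and compare with earlier work.

### 6.1 Useful consequences

Soundness and completeness give exact characterizations of three standard properties.

- **Privacy.** A mechanism $c$, interactive or not, is $(\varepsilon,\delta)$-differentially private exactly when $c\sim_{(\varepsilon,\delta)}c:\mathit{Adj}\Longrightarrow{=_{\mathit{out}}}$ is derivable. Pointwise equality, advanced composition, and the special Laplace couplings may shorten proofs, but they prove nothing further.
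- **Indistinguishability and mixing.** For almost surely terminating programs, the transcripts and outputs are within total variation distance $\delta$ against every adversary exactly when the $(0,\delta)$-judgment for equality of outputs is derivable. Every true definable mixing bound for a programmed chain is therefore provable, including for the chain of Kumar and Ramesh.
- **Termination.** A closed command $c$ terminates almost surely on all inputs exactly when $c\sim\mathbf{skip}:\top\Longrightarrow\top$ is derivable. Thus [Geom] is the only fact about probabilistic termination that the logic needs.

### 6.2 Code motion is necessary

The die and the two coins are a standard example of the limits of pRHL (Avanzini et al., 2025). Without [Swap], even arbitrary intermediate programs do not help.

**Proposition 6.1.** *The following valid judgment is not derivable without [Swap]:*
$$k\xleftarrow{R}\mathbf{Unif}([4])\ \sim\ (i\xleftarrow{R}\mathbf{Flip};\ j\xleftarrow{R}\mathbf{Flip}):\ \top\Longrightarrow k\langle1\rangle=(2i+j)\langle2\rangle.$$

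*Proof.* Give commands a non-standard pre-expectation semantics $\mathrm{wp}$ on $[0,1]$-valued functions. A draw from a list of length four takes the maximum over its entries, and all other draws take the average. Calls return $0$, and loops are least fixed points. These transformers are monotone, preserve $0$, and preserve limits of increasing sequences.

Say that a judgment *holds* if, whenever $\Psi$ implies $f_1(m_1)\le f_2(m_2)$, the pre-condition $\Phi$ implies $\mathrm{wp}(c_1)f_1(m_1)\le\mathrm{wp}(c_2)f_2(m_2)$, and likewise with $\ge$. Every exact rule except [Swap] preserves this property.

- [Sample] relates only lists of equal length. For [Sample-L], both the maximum and the average lie between the extreme values.
- [While] and [Eager] follow by induction on loop approximants, and [While-L] by induction on the variant. The loop in [Geom] keeps its usual meaning.
- For [Trans], interpolate with $f_2(m_2)=\sup\{f_1(m_1):\Psi(m_1,m_2)\}$, and dually for $\ge$.
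- For [Frame], on memories where an unwritten variable has changed, replace the smaller function by $0$ and the larger by $1$.
- (Abort) holds because $0$ is preserved. The other laws leave the tree of executions unchanged.

The remaining rules are immediate. However, the indicators of $k=0$ and $2i+j=0$ have pre-expectations $1$ and $1/4$, so the displayed judgment does not hold. ∎

### 6.3 Related work

**Relational program logics.** The closest result is the completeness of eRHL (Avanzini et al., 2025), which uses Strassen's theorem to reduce relational claims to one-sided calculations of expectations. Our theorem keeps Boolean assertions and also covers divergence and adversaries. Avanzini et al. remark that pRHL remains incomplete when combined with eager and lazy sampling. Our result concerns the specific system of Section 2.4, in which [Trans] may introduce arbitrary definable auxiliary code.

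Clutch (Gregersen et al., 2024) and Approxis (Haselwarter et al., 2025) relax the alignment of samples by drawing them in advance onto tapes. For programs without probabilities, Nagasamudram and Naumann (2021) study completeness with respect to alignments of control points.

**Axioms for probabilistic equivalence.** Różowski and Silva (2024) give a complete axiomatization for probabilistic regular expressions, which describe finite-state systems. Bowler et al. (2025) study definability and axioms for trace equivalence of programs with input, output, and probabilistic choice. Our behaviors are a form of their trace semantics.

Lazy sampling is a standard step in game-based proofs (Bellare and Rogaway, 2006). The identity $S;T=Q;S$ behind our uses of it is an intertwining in the sense of Rogers and Pitman (1981). The proof of (3) is a version of the Eckmann–Hilton argument.

**Decompositions of interactive systems.** Maurer et al. (2007) and Lanzenberger and Maurer (2020) show that statistically close random systems can be viewed as identical outside a rare event. Kairouz et al. (2017) reduce private mechanisms to randomized response, and Lyu (2022) extends that reduction to finite interactive mechanisms. Section 5 takes its main idea from these works. Their conclusions are equalities between distributions; Sections 3 and 4 are what turn such equalities into finite derivations about program text.

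### 6.4 Promising directions

We do not know whether [Eager] can be dropped, or whether computable intermediate programs suffice for all judgments about computable programs. Our proofs also leave open completeness for recursive and higher-order programs, and for continuous distributions. Finally, our adversaries are computationally unbounded. A counterpart for efficient adversaries would need a notion of completeness relative to hardness assumptions.

## Appendix A. Soundness

*Proof of Theorem 2.3.* We check that each rule preserves validity. For exact judgments we give one witness for each related pair of inputs and each transcript.

**Cases [Skip], [Assn-L], [Sample], [Sample-L], [Call].** Pair the outcomes as the rule prescribes.

**Case [Seq].** Compose the witnesses, summing over intermediate memories and over the ways of cutting the transcript. The marginals are the products of the semantics.

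**Case [While].** Substitute the witnesses for the bodies into (2). The guards agree on $\Phi$, so the marginals of the $n$-th summand are the $n$-th summands for the two loops.

**Cases [While-L], [Geom].** The first follows by induction on the variant, using (Unroll) and [Seq]. The loop in the second terminates almost surely, with $b$ false.

**Case [Trans].** Glue witnesses $\lambda,\lambda'$ along their common marginal $\mu$, giving weight $\sum_b\lambda(a,b)\lambda'(b,a')/\mu(b)$ to $(a,a')$.

**Cases [Cond-L], [Conseq], [False], [Frame], [Sym].** Reuse or transpose the witnesses; [False] requires none. For [Frame], outcomes of positive weight agree with the inputs on all unwritten variables.

**Cases [Equiv], [Swap].** Both sides of (Abort) have semantics zero. The other laws preserve the sequence of atomic commands executed. In [Swap], neither command affects the weights of the other, they update disjoint variables, and at most one contributes to the transcript.

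**Case [Eager].** The premise says $[\![S]\!][\![c_1]\!]=[\![c_2]\!][\![S]\!]$, and $[\![S]\!]$ commutes with $E$ and $\bar E$. Hence
$$[\![S]\!](E[\![c_1]\!])^n\bar E=(E[\![c_2]\!])^n\bar E[\![S]\!].$$
Sum over $n$.

**Approximate rules.** Fix an adversary and use witnesses as in (1). Exact witnesses satisfy (1) at cost $(0,0)$, and [Conseq] and [Frame] are as before. The rule [Trans] follows by chaining the defining inequalities.

For [Seq], compose a witness for the first premise with witnesses for the second, taken against the adversary that continues from each intermediate transcript. The factors $e^\varepsilon$ and $e^{\varepsilon'}$ multiply. The first stage loses at most $\delta$ of the left weight. The second loses at most $\delta'$, because the first witness has weight at most $1$.

For [Coin], put weight $1-\delta$ on the pair of outcomes in which both coins are true. For [Assert], use the point mass when $e$ holds and the zero witness otherwise. ∎
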